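\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\tont}{$\frac32$-transitive}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A shorter proof of the classification of almost simple $\frac32$-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamberg, Giudici, Liebeck, Praeger and Saxl showed that a finite primitive \tont\ group is affine or almost simple, and determined the almost simple examples. We give a shorter proof of both results. It avoids their theorem on subdegrees divisible by the characteristic, and it needs no new machine calculation. The main tools are some elementary counting lemmas and one lemma on reductive subgroups.
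\end{abstract}
\maketitle

\section{Introduction}

Wielandt called a finite transitive group \emph{\tont} if the orbits of a point stabiliser on the remaining points have a common length greater than $1$. He showed that such a group is primitive or a Frobenius group \cite[Theorem 10.4]{W}. Passman found the soluble examples, Camina and McDermott studied those with socle $\PSL_2(2^f)$, and Zieschang treated groups whose two-point stabilisers are all conjugate; see \cite{B+} for references. The next two theorems are due to Bamberg, Giudici, Liebeck, Praeger and Saxl \cite{B+}. The affine case was later completed in \cite{LPS2}.

\begin{theorem}\label{red}
A finite primitive \tont\ group is affine or almost simple.
\end{theorem}

\begin{theorem}\label{main}
A finite almost simple permutation group $G$ of degree $n$ is \tont\ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is $2$-transitive;
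\item[(ii)] $G$ is $A_7$ or $S_7$ acting on $2$-subsets, with $n=21$ and nontrivial subdegrees $10$;
\item[(iii)] $q=2^f\ge 8$, $n=q(q-1)/2$, and $G$ is $\PSL_2(q)$, or $\mathrm{P\Gamma L}_2(q)$ with $f$ prime; the nontrivial subdegrees are $q+1$ and $f(q+1)$ respectively.
\end{enumerate}
\end{theorem}

For groups of Lie type, the proof in \cite{B+} passes through a finer result, which lists the primitive actions with no subdegree divisible by the characteristic. That route needs detailed estimates for conjugacy classes of classical groups and many computer calculations. We neither use nor reprove the finer result. Instead we make more use of the equality of the subdegrees.

An exchange property of two-point stabilisers settles product actions and monomial subgroups. A count of pairs of Sylow subgroups shows that a stabiliser built from groups of Lie type in the defining characteristic must be large. A single lemma then treats subfield subgroups and most subgroups of maximal rank. What is left is removed by numerical tests, whose survivors we list.

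Like \cite{B+}, we rely on the classification of finite simple groups, on the published descriptions of their maximal subgroups, and on the base size theorems of \cite{BGS,BOW,NNOW}. Some of these results were proved with computers. We also use the list of large subgroups in \cite{AB} and a bound on class numbers from \cite{FG}.

Several ideas are borrowed. From \cite{B+} come the search for a subdegree divisible by the characteristic, the last inequality of Lemma \ref{fix}, and the arguments for diagonal groups, for subsets, for decompositions with a large summand, and for the subgroups of type $D_4$ in $F_4$. The reduction to large subgroups is modelled on work on flag-transitive designs, such as \cite{Sa}. Lemma \ref{odd} is a classical argument with dihedral groups.

\section{Basic lemmas}

Throughout, $G$ is a primitive \tont\ group on $\Omega$ with nonabelian socle $T$. It has degree $n$, rank $r$ and nontrivial subdegree $k$. We put $H=G_\alpha$ and $H_0=H\cap T$, and write $\fix(u)$ for the number of fixed points of $u$. A Frobenius kernel is nilpotent, so $G$ is not a Frobenius group.

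\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $k$ divides $\gcd(n-1,|H|)$, and exactly one of $n,k$ is even.
\item[(ii)] If $Y\le H$ and $N_G(Y)\not\le H$, then $k$ divides $|H:Y|$.
\item[(iii)] Every orbit length of a subnormal subgroup of $H$ divides $k$. In particular, if $O_s(H)\neq1$ then $s$ divides $k$.
\item[(iv)] For distinct points $\alpha,\beta,\gamma$ we have $|\beta^{G_{\alpha\gamma}}|=|\gamma^{G_{\alpha\beta}}|$.
\item[(v)] If $k\le3$, then $H$ is metabelian with abelian Sylow subgroups.
\item[(vi)] If $G$ has a base of size $b$, then $b\ge3$ and $|H|\le k^{b-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $n-1=(r-1)k$. A pair of points swapped by an involution lies in an orbital graph of valency $k$ on $n$ vertices, so $nk$ is even.

(ii) The group $Y$ fixes $\alpha^g$ for all $g\in N_G(Y)$.

(iii) The orbits of a normal subgroup of a transitive group have equal length.

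(iv) Both sides equal $|H|/(k|G_{\alpha\beta\gamma}|)$.

(v) The group $H$ embeds in a direct power of $S_k$.

(vi) Fixing each further base point divides the order by at most $k$. If $b=2$, then $k=|H|$ and $G$ is a Frobenius group.
\end{proof}

\begin{lemma}\label{fix}
Let $s$ be a prime not dividing $k$, and let $u\in H$ be an $s$-element. Then
\[
r\le\fix(u),\qquad |u^G|\le k\,|u^G\cap H|,\qquad |u^G|\le|u^G\cap H|^2 .
\]
If $u\in T$, then also $r\le|C_T(u)|$.
\end{lemma}

\begin{proof}
The element $u$ fixes a point in every $H$-orbit. Hence $\fix(u)\ge r\ge n/k$, and the fixed sets of the $H$-conjugates of $u$ cover $\Omega$. Now use $\fix(u)=n|u^G\cap H|/|u^G|$. For $u\in T$, the same formula for $T$ gives $\fix(u)\le|C_T(u)|$.
\end{proof}

\begin{lemma}\label{pairs}
Let $s$ be a prime not dividing $k$, and let $H_0$ have $\rho$ Sylow $s$-subgroups. Let $\theta$ be the proportion of ordered pairs of them whose only common fixed point is $\alpha$. Then $\theta n\le\rho^2$.
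\end{lemma}

\begin{proof}
Let $a$ be the number of $T$-conjugates of such a subgroup. Each point is fixed by $\rho$ of them, so each of them fixes $n\rho/a$ points. The $\rho$ conjugates in $H_0$ have fixed sets covering $\Omega$, so $a\le\rho^2$. Exactly $n\theta\rho^2$ ordered pairs of conjugates have a unique common fixed point. Thus $n\theta\rho^2\le a^2\le\rho^4$.
\end{proof}

\begin{lemma}\label{odd}
If $n$ is odd, then $r$ is at most the number of conjugacy classes of $G$.
\end{lemma}

\begin{proof}
Here $k$ is even. Let $\beta\ne\alpha$, and let $D$ be a Sylow $2$-subgroup of $G_{\alpha\beta}$. Choose $x\in G_\alpha\setminus D$ and $y\in G_\beta\setminus D$ that normalise $D$ and have their squares in $D$. The groups $D\langle x\rangle$ and $D\langle y\rangle$ are too large to fix two points. So on the fixed set of $D$, the elements $x,y$ induce involutions fixing only $\alpha$ and only $\beta$ respectively.

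The orbit of $\alpha$ under the resulting dihedral group has odd length, so it contains $\beta$. Some reflection therefore swaps $\alpha$ and $\beta$. Hence all orbitals are self-paired, and the permutation character is multiplicity-free.
\end{proof}

\section{The reduction to affine and almost simple groups}

Here we prove Theorem \ref{red}. Suppose that $T=S^t$ with $S$ simple and $t\ge2$. The O'Nan--Scott theorem \cite{LPS} leaves two possibilities.

First, $G$ may be of diagonal or twisted wreath type, or a product action with diagonal component. Then a simple factor $S$ is semiregular, so $n$ is even. For $1\neq x\in S$, the class size $|x^S|$ divides $|(\alpha^x)^H|=k$, which is odd. So the centraliser of a Sylow $2$-subgroup of $S$ meets every class of $S$, and therefore equals $S$. This is absurd.

Otherwise $\Omega=\Delta^t$, and $S$ is the socle of an almost simple primitive group on $\Delta$. For $\delta',\delta''\ne\delta$ take
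\[
\alpha=(\delta,\delta,\delta,\dots),\quad \beta=(\delta',\delta,\delta,\dots),\quad \gamma=(\delta',\delta'',\delta,\dots).
\]
Only two points are adjacent to both $\alpha$ and $\gamma$ in the Hamming graph, so $|\beta^{G_{\alpha\gamma}}|\le2$. By Lemma \ref{basic}(iv), every orbit of $S_\delta$ on $\Delta$ has length at most $2$. Thus $S_\delta$ is a nontrivial abelian $2$-group, and it is self-normalising in $S$ by primitivity. This contradicts Burnside's transfer theorem. \qed

\medskip
In Theorem \ref{main} the group $G$ is primitive, by Wielandt's theorem. From now on $T$ is simple and $r\ge3$. The examples (ii) and (iii) will be verified where they arise.

\section{Alternating groups}

\begin{theorem}
If $G$ is $A_d$ or $S_d$, then Theorem $\ref{main}${\rm(ii)} holds.
\end{theorem}

\begin{proof}
Let $\Omega$ consist of the $a$-subsets, with $2\le a<d/2$. Two of the subdegrees are $a(d-a)$ and $\binom a2\binom{d-a}2$. They are equal only if $(a-1)(d-a-1)=4$, that is, $(a,d)=(2,7)$. This action has rank $3$ and gives (ii).

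Let $\Omega$ consist of the partitions into $t$ parts of size $a$. If $t=2$, then $a\ge4$, and two unequal subdegrees are $a^2$ and $\binom a2^2$ (or $16$ and $18$ when $a=4$). If $t\ge3$, swap two points from different parts, or cycle three points from different parts. The resulting subdegrees are $\binom t2a^2$ and $2\binom t3a^3$ for $a\ge3$, and $2\binom t2$ and $8\binom t3$ for $a=2$. These are never equal. All these suborbits are the same for $A_d$ as for $S_d$, since the two-point stabilisers in $S_d$ contain odd permutations.

Now let $H$ be primitive of degree $d\ge11$. We use classical theorems of Jordan and Burnside \cite[\S\S11, 13, 15]{W}. Nontrivial elements of $H$ move at least $7$ points, while a commutator with a $3$-cycle $x$ moves at most $6$. So $H\cap H^x=C_H(x)$, and $k=|x^H|$ for every $3$-cycle $x$.

If a prime $s$ divides $k$, then $H$ contains a Sylow $s$-subgroup of $G$. Hence $s$ is odd, $H$ contains an $s$-cycle, and $s\ge d-2$. So either $k\in\{d-2,d-1,d\}$, or $k=d(d-2)$. In the second case $H$ is $3$-transitive, and $|x^H|=d(d-1)(d-2)/3\neq k$. In the first case, either $H$ is $2$-transitive and $|x^H|\ge d(d-1)/3$, or $H=\mathrm{AGL}_1(d)\cap G$ and $|x^H|\ge d(d-1)/6$. Both bounds exceed $d$.

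For primitive $H$ with $d\le10$, the Atlas \cite{At} gives $n\in\{120,840,2520\}$. Lemma \ref{basic}(i) forces $n=120$ and $k=7$, so $r=18$. Then $H$ is $7{:}6$, $\PGL_2(7)$ or $\mathrm{P\Gamma L}_2(8)$. Each has a $3$-element fixing at most $9$ points of $\Omega$, against Lemma \ref{fix}.
\end{proof}

The remaining groups with socle $A_6$ are treated as extensions of $\PSL_2(9)$.

\section{Groups of Lie type: preliminaries}

Let $T=O^{p'}(\bar G^F)$, where $\bar G$ is a simple algebraic group of adjoint type in characteristic $p$, and $F$ is a Steinberg endomorphism. We regard $\PSL_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(7)$, $\PSU_3(3)$ and $\PSL_2(8)$. The Tits group is left to Section \ref{spor}.

We use Tits' lemma \cite[(1.6)]{Se}: in a group of Lie type generated by unipotent elements, a proper subgroup of index prime to $p$ lies in a proper parabolic subgroup. It then contains the unipotent radical of that parabolic subgroup.

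\begin{lemma}\label{par}
$H_0$ is not parabolic. Hence $p$ divides $n$ and does not divide $k$.
\end{lemma}

\begin{proof}
Suppose that $H_0$ is parabolic. The suborbits of $T$ correspond to double cosets in the Weyl group. If $w$ is the shortest element of a double coset, then the $p$-part of the subdegree is $q_w=|BwB:B|$, where $B$ is a Borel subgroup.

Let $H_0$ be a maximal parabolic subgroup, omitting the simple reflection $s$. The suborbit of $s$ is $H$-invariant, so $k_p=q_s$. Since $r\ge3$, there is another nontrivial double coset. Its shortest element $w$ involves $s$ and is longer, so $q_w>k_p$. This contradicts Lemma \ref{basic}(iii).

Otherwise $T$ is untwisted over $\mathbb F_q$, and graph automorphisms in $G$ permute the two or three omitted nodes transitively. Then $k_p\le pq$. But $H_0$ is conjugate to its opposite, which gives the subdegree $|O_p(H_0)|\ge q^3$ of $T$. This is again a contradiction.

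The last assertion follows from Tits' lemma and the maximality of $H$.
\end{proof}

Call $H$ \emph{generic} if it has a normal subgroup $M\le T$ such that $H/M$ is soluble and $M$ is a nontrivial central product of insoluble groups of Lie type in characteristic $p$, each generated by unipotent elements. By Lemmas \ref{basic}(iii) and \ref{par}, every orbit of $M$ has length prime to $p$.

\begin{lemma}\label{gen}
Let $H$ be generic. Then:
\begin{enumerate}
\item[(i)] $M$ fixes only $\alpha$;
\item[(ii)] an integer that divides the index of every proper parabolic subgroup of some factor of $M$ divides $k$;
\item[(iii)] $|T|\,|H_0|_p\le|H_0|^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M\le G_\beta$, then $H$ and $G_\beta$ have the same soluble residual. Its normaliser is $H$, so $\beta=\alpha$.

(ii) Apply Tits' lemma to a nontrivial orbit of the factor.

(iii) Two opposite Sylow $p$-subgroups generate $M$. The proportion of opposite pairs is $|M|_p/|M:B|\ge1/|M|_p$, where $B$ is a Borel subgroup of $M$. So Lemma \ref{pairs} applies with $\theta\ge1/|H_0|_p$ and $\rho\le|H_0|/|H_0|_p$.
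\end{proof}

\begin{lemma}\label{reductive}
Let $\bar M$ be connected and semisimple, and suppose that all factors of $M=O^{p'}(\bar M^F)$ are insoluble. Let $\bar X$ be a closed $F$-stable subgroup of $\bar M$ such that $\bar X^\circ$ is reductive of maximal rank. If $|M:M\cap\bar X|$ is prime to $p$, then $M\le\bar X$.
\end{lemma}

\begin{proof}
Suppose that a factor $M_1$ is not contained in $\bar X$, and put $X=M_1\cap\bar X$. By Tits' lemma, the unipotent radical $R$ of a proper parabolic subgroup of $M_1$ is normal in $X$. The group $E=M_1\cap\bar X^\circ$ is normal in $X$ and in $(\bar X^\circ)^F$. So $O_p(E)=1$, and $E$ centralises $R$. Since $C_{M_1}(R)\le RZ(M_1)$ \cite[\S3.1]{GLS}, the order of $E$ is prime to $p$.

Hence $\bar X$ meets the corresponding factors of $\bar M$ in a group whose identity component is a maximal torus, and $X$ normalises this torus. A Sylow $p$-subgroup of $M_1$ therefore embeds in the Weyl group of one simple factor of $\bar M$. By orders, this happens only for the soluble groups $\SL_2(2)$ and ${}^2B_2(2)$.
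\end{proof}

\begin{lemma}\label{weyl}
Let $H$ be generic with $H_0=T\cap\bar H$, where $\bar H$ is closed and $F$-stable and $\bar H^\circ$ is reductive of maximal rank. Let $\bar S$ be an $F$-stable maximal torus of $\bar H^\circ$, with Weyl group $W$ in $\bar G$. Then $W^F$ preserves the root system of $\bar H^\circ$.
\end{lemma}

\begin{proof}
Every element of $W^F$ is induced by some $g\in N_T(\bar S)$. Let $\bar M$ be the product of those simple factors of $\bar H^\circ$ that give rise to $M$. The identity component of $\bar M\cap\bar H^g$ is generated by a maximal torus of $\bar M$ and the root subgroups common to $\bar M$ and $\bar H^g$. These roots occur in opposite pairs, so the component is reductive. By Lemma \ref{reductive}, $M$ fixes $\alpha^g$. Hence $g\in H$, by Lemma \ref{gen}(i).
\end{proof}

If $F$ acts on the characters of $\bar S$ as $\pm q$, then $W^F=W$. In that case the roots of $\bar H^\circ$ must be all the long roots or all the short roots.

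\begin{lemma}\label{subfield}
Suppose that $H_0=T\cap\bar G^{F_0}$, where $F_0$ is a Steinberg endomorphism and $F=F_0^e$ with $e$ prime. Then $H_0$ is soluble.
\end{lemma}

\begin{proof}
Otherwise $H$ is generic, with $M=O^{p'}(\bar G^{F_0})$. There is an $F_0$-stable maximal torus $\bar S$ with $|\bar S^F:\bar S^{F_0}|>|\bar G^F:T|$. The order formulae show that a torus in an $F_0$-stable Borel subgroup will do, except for ${}^2F_4(2)<F_4(2)$, where we take $|\bar S^{F_0}|=9$. So we can choose $g\in(\bar S\cap T)\setminus H$.

An element of $M$ fixes $\alpha^g$ precisely when it centralises $y=g^{-1}F_0(g)\in\bar S$. The centraliser in $\bar G$ of all the elements $F_0^i(y)$ is $F_0$-stable, and its identity component is reductive of maximal rank. By Lemma \ref{reductive}, $M$ fixes $\alpha^g$, against Lemma \ref{gen}(i).
\end{proof}

\section{Classical groups}

\begin{theorem}
If $T$ is classical and $G$ is not an alternating or symmetric group, then Theorem $\ref{main}${\rm(iii)} holds.
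\end{theorem}

Let $V$ be the natural module, of dimension $d$. For $q$ odd we regard $\mathrm{PSp}_4(q)$ as $\Omega_5(q)$. We follow Aschbacher's classes of maximal subgroups, as described in \cite{BHR,KL}. Parabolic subgroups and insoluble subfield subgroups, twisted or not, are already excluded.

The following description is needed three times. Let $q$ be even, and let $\alpha=Q$ be a quadratic form polarising to the symplectic form $B$. The forms of the same type that polarise to $B$ are the $Q+B(\,\cdot\,,v)^2$ for which $Q(v)$ has absolute trace zero. The stabiliser of such a form in $O(Q)$ is the stabiliser of $v$.

\subsection{The groups $\PSL_2(q)$}
Here $q\ge7$. The case $H_0=A_5$ is covered by Lemma \ref{subfield} and \S\ref{S}.

Let $H_0$ be $A_4$ or $S_4$. For $q=7$ the action is $2$-transitive, so $q\ge11$. Let $u\in H_0$ have order $3$. Either $p=3$, or $|H|\le24$ and $N_T(\langle u\rangle)\not\le H$. In both cases $3\nmid k$. But $|u^G|>8^2$, against Lemma \ref{fix}.

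Let $\Omega$ be the set of pairs of points of the projective line. Then $H_0$ is semiregular on the pairs meeting $\alpha$ in one point, so $|H_0|$ divides $k$. If $q$ is even, this makes both $n$ and $k$ even. If $q$ is odd, then $k\ge q-1$, yet the $(q-1)/2$ pairs harmonic to $\alpha$ form an $H$-invariant set.

Let $q$ be odd and $H_0=D_{q+1}$. Then $\Omega$ is a class of involutions of $\PGL_2(q)$, and $\alpha$ commutes with $(q+1)/2$ other members. So $k<|H_0|$, and every point is fixed by one of the $i$ involutions of $H_0$. As in Lemma \ref{fix}, $T$ has at most $i^2$ involutions. If $q\equiv1\pmod4$, this reads $q(q+1)/2\le(q+1)^2/4$, which is false. Otherwise it reads $q(q-1)/2\le(q+3)^2/4$, so $q=7$. Then $G=\PGL_2(7)$, with nontrivial subdegrees $4,8,8$.

Finally let $q=2^f$ and $H_0=D_{2(q+1)}=O(Q)$. The orbits of $H_0$ on nonzero vectors are the level sets of $Q$. So all nontrivial subdegrees of $T$ are $q+1$, and the suborbits are indexed by the nonzero elements of $\mathbb F_q$ of trace zero. The cyclic group $G/T$ of field automorphisms acts faithfully on these elements. Hence $G$ is \tont\ exactly when this action is semiregular. Every subfield contains such an element, except for $\mathbb F_2$ when $f$ is odd. So the condition is that $G=T$ or $f$ is prime, which gives (iii).

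\subsection{Decompositions with a large summand}
From now on $d\ge3$. Let $\alpha$ be a decomposition $V=V_1\oplus\dots\oplus V_t$ with $t\ge2$, orthogonal if $V$ carries a form, and with $\dim V_1$ maximal. Let $M_1$ be the subgroup of $H_0$ generated by the unipotent elements supported on $V_1$. It is subnormal in $H$, so it is enough to find an orbit of $M_1$ of length divisible by $p$.

Suppose that $\dim V_1\ge2$ in the linear and unitary cases, and $\dim V_1\ge3$ otherwise. Write $V_i=A_i\oplus B_i$ for $i=1,2$, orthogonally if there is a form, with $A_1,A_2$ isometric, nondegenerate and of the least possible positive dimension. Some $g\in T$ swaps $A_1$ and $A_2$ and preserves the other pieces; the determinant and spinor norm can be corrected on $B_1$. An element of $M_1$ that fixes $\alpha^g$ fixes $B_1\oplus A_2$ and $A_1\oplus B_2$. It therefore fixes $A_1$ and $B_1$. The stabiliser of this decomposition has index divisible by $p$ in $M_1$, as required.

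Suppose that $V$ is symplectic and $\dim V_1=2$. Then $q>2$, so there is an isomorphism $V_1\to V_2$ of determinant other than $-1$. Its graph $U$ is nondegenerate, and so is a member of some $\beta\in\Omega$. A transvection in $M_1$ fixes a nonzero vector of $U$ but does not preserve $U$. So $M_1\cap G_\beta$ has no element of order $p$.

We also deal here with the stabiliser $\Sp_{d-2}(q)$ of a nonsingular point $\langle v\rangle$ in an orthogonal space of characteristic $2$. Take $\beta=\langle w\rangle$ not perpendicular to $v$. Its stabiliser lies in $O^\pm_{d-2}(q)$, which has even index.

\subsection{Frames}\label{frames}
Let $\alpha=\{V_1,\dots,V_t\}$ be a \emph{frame}: $t\ge3$, and the $V_i$ are points, or planes in an orthogonal space.

If $T$ is linear, then $q\ge5$. Write $V_i=\langle v_i\rangle$. The frames obtained by replacing one $v_i$ by some $v_i+\lambda v_j$ form an $H$-invariant set of size $t(t-1)(q-1)$. The frame given by $v_1,\ v_1+v_2,\ v_1+v_2+v_3,\ v_4,\dots$ has at least $t(t-1)(t-2)(q-1)^2/3$ images under $H_0$, which is more.

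Now let $V$ carry a form. If $V$ is orthogonal and the $V_i$ are points, then $q$ is prime, $t\ge5$ and $O_2(H)\ne1$. So $n$ is odd, and this excludes $q=7$. Call the frame \emph{rigid} if $q=2$, or if it is an orthogonal frame of points with $q\le5$.

\emph{Frames that are not rigid.} Some $g\in T$ supported on $V_1+V_2$ maps $V_1,V_2$ to subspaces $W_1,W_2$ that meet both $V_1$ and $V_2$ trivially. (For planes, view $V_1+V_2$ as the space of $2\times2$ matrices, and multiply by a suitable element of $\SL_2(q)$.) Let $\beta=\alpha^g$. Modify the pair $W_2,V_3$ in the same way, obtaining $\gamma=\{W_1,X,Y,V_4,\dots\}$.

Both $X$ and $Y$ project nontrivially to each of $V_1,V_2,V_3$. So $G_{\alpha\gamma}$ fixes $W_1$ and $V_3$, and hence fixes $\beta$. By Lemma \ref{basic}(iv), $G_{\alpha\beta}$ fixes $\gamma$ and therefore $V_3$. If $t\ge4$ this is false, since $T_{\alpha\beta}$ can move $V_3$ to $V_4$.

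If $t=3$, then $T$ is unitary. For $\lambda$ of order $q+1$, the element $\mathrm{diag}(\lambda,\lambda,\lambda^{-2})$ fixes $\beta$, and it moves $\gamma$ unless $q=5$. For $q=5$ we have $n=1750$ and $k\le3$, against Lemma \ref{basic}(v).

If $G$ involves triality, then $t=4$, and only a subgroup of index $3$ acts on frames. The argument then gives $|\gamma^{T_{\alpha\beta}}|\le3$. But the isometries of $V_3$ and the interchange of $V_3$ and $V_4$ produce at least $6$ images of $\gamma$.

\emph{Rigid frames.} The least number $c$ of members in which two frames differ is $3$, or $4$ when $q=3$. Let $\beta$ differ from $\alpha$ in $c$ members.

Suppose that $t>2c$. Obtain $\gamma$ from $\beta$ by making the same change to $c$ further members. The graph joining non-perpendicular members of $\alpha$ and $\gamma$ has two components that are not single edges, so $|\beta^{G_{\alpha\gamma}}|\le2$. Permuting the $t-c$ common members of $\alpha$ and $\beta$ gives $|\gamma^{G_{\alpha\beta}}|\ge c+1$. This contradicts Lemma \ref{basic}(iv).

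Suppose that $t\le2c$. The orbit of $\beta$ shows that $\binom tc$ divides $k$. For $q=2$ and $q=5$ this binomial coefficient is divisible by $p$. For $q=3$ and $t=5,6,7,8$ it is $5,15,35,70$, while $n=27$, $567$, $28431$, $3838185$. In no case does it divide $n-1$.

\subsection{Extension fields and totally singular pairs}
For $H$ of type $\GL^\pm_{d/2}(q)$ in a symplectic or orthogonal group, there is a torus on which $F$ acts as $\pm q$. This contradicts Lemma \ref{weyl}.

In the other cases, apart from the three below, $\bar H^\circ$ has maximal rank and has $s$ factors permuted cyclically by $F$. They divide the weights of $V$, taken up to sign, into $s$ classes of size at least $2$. Choose $\bar S$ so that $F$ permutes one weight from each class in an $s$-cycle. This cycle alone is an element of $W^F$, and it does not preserve the classes. Again Lemma \ref{weyl} is contradicted.

\emph{Type $O_b(q^s)$ with $bq$ odd.} Here $n$ is even, and so is $k$, by Lemma \ref{gen}(ii).

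\emph{Type $\Sp_2(q^s)$.} If $s$ is odd, then $q+1$ divides $k$ and is not coprime to $n$. If $s=2$, then $q$ is even, and a graph automorphism takes $H_0$ to $O_4^-(q)$, which is treated in \S\ref{other}.

\emph{Type $\GL_1^\pm(q^d)$ with $d$ an odd prime.} Here $H_0=A{:}d$ is a Frobenius group, and nontrivial elements of $A$ fix only $\alpha$. We claim that $d\nmid k$. This is clear if $d\mid n$. Otherwise $|T|_d=d$, which forces $d\nmid|\mathrm{Out}(T)|$. A Sylow $d$-subgroup of $H_0$ is self-normalising in $H_0$ but not in $T$, by Burnside's transfer theorem. So the claim follows from Lemma \ref{basic}(ii).

Lemma \ref{pairs}, with $\theta\ge1/2$, now gives $n\le2|A|^2$. This leaves only $\PSL_3(3)$, with $n=144$, $k=13$ and $r=12$. An element of order $3$ in $H_0$ has centraliser of order $9$ in $T$, against Lemma \ref{fix}.

\subsection{The other geometric subgroups}\label{other}
\emph{Tensor products.} With at most four factors, $H$ is generic. The orders in \cite[\S\S4.4, 4.7]{KL} violate Lemma \ref{gen}(iii), except for $\Sp_2\otimes\Sp_4$ in $\PO_8^+(q)$, which is a triality image of a reducible subgroup. With five or more factors, every prime dividing the order of a factor divides $n$, against Lemma \ref{basic}(iii).

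\emph{Normalisers of extraspecial $s$-groups.} By Lemma \ref{basic}(iii), $s\nmid n$. The orders in \cite[\S4.6]{KL} then give $d\in\{3,4\}$ or $T=\PO_8^+(q)$. For $d=4$ or $8$, the Klein correspondence or triality turns $H$ into the stabiliser of an orthogonal frame, as in \S\ref{frames}. For $d=3$, the degree $n$ is even and $H_0$ has nine involutions. All involutions of $T$ are conjugate and there are at least $195$ of them, against Lemma \ref{fix}. The same count disposes of the soluble subfield subgroups, which have type $\SU_3(2)$.

\emph{Type $O_d(q)$ in $\PSL^\e_d(q)$, with $q$ odd.} Here $n$ is even. So is $k$, by Lemma \ref{gen}(ii) or, when $H$ is soluble, because $O_2(H)\neq1$.

\emph{Type $\Sp_d(q)$ in $\PSL^\e_d(q)$.} Take a maximal torus $\bar S$ of $\bar M=\Sp_d$ with $|\bar S^F|=q^{d/2}+1$ if $\e=+$, and $|\bar S^F|=(q-1)^{d/2}$ if $\e=-$. The group $\bar S^F$ has index greater than $d/2$ in $C_{\SL_d}(\bar S)^F$. Since $\Sp_d(q)$ has index at most $d/2$ in its normaliser in $\SL^\e_d(q)$, there is some $g\notin H$ in this centraliser. It rescales the form on the hyperbolic planes defined by $\bar S$. So the stabiliser in $\bar M$ of $\alpha^g$ has as its identity component a product of symplectic groups containing $\bar S$. Lemma \ref{reductive} now contradicts Lemma \ref{gen}(i).

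\emph{Type $O^\pm_d(q)$ in $\Sp_d(q)$, with $q$ even.} For $q=2$ the action is $2$-transitive. For $q>2$, choose $v$ with $Q(v)$ nonzero and of trace zero. The $\Omega_d^\pm(q)$-orbit of $v$ has even length, whereas $k$ is odd.

\subsection{Almost simple irreducible subgroups}\label{S}
The base size $b$ of each such action is found in \cite[Theorem 1]{BGS}, with a correction in \cite[Remark 1]{BW}. Omit the actions that are $2$-transitive or equivalent to one already treated. Then $b\ge3$ only for ${}^2B_2(q)<\Sp_4(q)$, for $G_2(q)$ in $\Omega_7(q)$ or $\Sp_6(q)$, and for the cases in Table \ref{tS}.

The Suzuki groups fall under Lemma \ref{subfield}. For $G_2(q)$, the number $q+1$ divides $k$ and is not coprime to $n=q^3(q^4-1)/(2,q-1)$.

The bounds in Table \ref{tS} come from Lemma \ref{basic}(i). They violate Lemma \ref{basic}(vi), except possibly for $\PSU_3(3)$. There $n=36$ and $k=7$, so $r=6$, but the rank is at most $4$ \cite{At}.

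\begin{table}[ht]
\caption{Irreducible subgroups with $b\ge3$}\label{tS}
\[
\begin{array}{lll|lll}
T&\mathrm{soc}(H)&k\le&T&\mathrm{soc}(H)&k\le\\ \hline
\PSL_2(19)&A_5&4&\Sp_8(2)&A_{10}&35\\
\PSL_3(4)&A_6&5&\Omega_7(3)&A_9,\ \Sp_6(2)&35,\ 2\\
\PSU_3(3)&\PSL_3(2)&7&\Omega_8^+(2)&A_9&7\\
\PSU_3(5)&A_6,\ A_7,\ \PSL_3(2)&6,\ 7,\ 7&\PO_8^+(3)&\Omega_8^+(2)&10\\
\PSU_4(3)&A_7,\ \PSL_3(4)&35,\ 7&\Omega_{10}^-(2)&A_{12}&7\\
\PSU_6(2)&M_{22},\ \PSU_4(3)&55,\ 21&\Omega_{12}^-(2)&A_{13}&1001\\
\Sp_6(2)&\PSU_3(3)&7&\Omega_{14}^+(2)&A_{16}&875875
\end{array}
\]
\end{table}

\subsection{Graph automorphisms}
Here and in the next section we use the theorem of Fulman and Guralnick \cite[Corollary 1.2]{FG}: $G$ has at most $100q^l$ conjugacy classes, where $l$ is the rank of $\bar G$. With Lemma \ref{odd}, this gives
\begin{equation}\label{O}
n\le100\,q^l\,k\quad\text{if $n$ is odd.}
\end{equation}

For $T=\Sp_4(q)$ with $q\ge4$ even, the further non-parabolic maximal subgroups are normalisers of tori. Each $H_0$ has at most $(q+1)(q+5)$ involutions. One that inverts the torus has $(q^2-1)(q^4-1)$ conjugates in $T$, against Lemma \ref{fix}.

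For $T=\PO_8^+(q)$ there are four further non-parabolic types \cite{K}.
\begin{itemize}
\item $H_0=G_2(q)$. Here $q+1$ divides $k$ and is not coprime to $n$.
\item $H$ has type $\GL_3^\pm(q)\times\GL_1^\pm(q)$. Lemma \ref{weyl} applies unless $H$ is soluble. In that case $n=44800$ and $k\le3$, against Lemma \ref{basic}(v).
\item $H$ normalises a torus of type $(q^2+1)^2$. Then $n$ is even, and $H_0$ has at most $4(q^2+1)^2$ involutions. One that inverts the torus has more than $q^{16}/5$ conjugates, against Lemma \ref{fix}.
\item $H_0=[2^9]{:}\PSL_3(2)$, with $q$ an odd prime. Then $k$ is even and $n$ is odd. For $q\ge5$, \eqref{O} fails because $k\le|H|$. For $q=3$ it fails because $n=57572775$ and $k\mid14$.\qed
\end{itemize}

\section{Exceptional groups of Lie type}

\begin{theorem}
$T$ is not an exceptional group of Lie type.
\end{theorem}

\subsection{Generic stabilisers}
By Lemma \ref{gen}(iii), $|H_0|^3\ge|T|$. Such subgroups are listed in \cite[Theorems 5 and 7]{AB}; see also \cite[Theorem 1.6]{ABD}. We keep those that satisfy Lemma \ref{gen}(iii) and are not covered by Lemma \ref{subfield}. They form four families.

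(a) The first family consists of the following subgroups of maximal rank:
\[
\begin{array}{ll}
E_8:\ A_1E_7,\ D_8,\ A_2^\e E_6^\e;&
E_7:\ E_6^\e T_1,\ A_1D_6,\ A_7^\e;\\
E_6^\e:\ A_1A_5^\e,\ D_5^\e T_1,\ D_4T_2;&
F_4:\ B_4,\ C_4,\ A_1C_3,\ C_2^2;\qquad G_2:\ A_1^2.
\end{array}
\]
Each contains a torus on which $F$ acts as $\pm q$, and none has a $W$-invariant root system. This contradicts Lemma \ref{weyl}.

(b) The second family is shown below, with a torus for each subgroup. The last column gives the order of the stabiliser in $W$ of the root system of $\bar H^\circ$. It is never divisible by $|W^F|$, again contradicting Lemma \ref{weyl}.
\[
\begin{array}{lllrr}
T&\text{type of }H&|\bar S^F|&|W^F|&\text{stabiliser}\\ \hline
E_6^\e(q)&{}^3D_4T_2&(q^2+\e q+1)^3&648&1152\\
F_4(q)&C_2(q^2)&(q^2+1)^2&96&128\\
{}^3D_4(q)&A_1(q^3)A_1(q)&(q^3-1)(q-1)&12&64\\
{}^3D_4(q)&A_2^\e T_2&(q^2+\e q+1)^2&24&12\\
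{}^2F_4(q)&C_2(q)&(q+1)^2&48&128\\
{}^2F_4(q)&{}^2B_2(q)^2&(q+\sqrt{2q}+1)^2&96&128\\
{}^2G_2(q)&A_1(q)&q+1&6&4
\end{array}
\]

(c) The third family consists of $A_1F_4<E_7$, $F_4<E_6^\e$, $G_2<{}^3D_4$, and $C_4<E_6^\e$ with $q$ odd. For the first three, $q^2+q+1$ divides $n$; it is replaced by $q^2-q+1$ when $T={}^2E_6(q)$. The same number divides $k$, by Lemma \ref{gen}(ii). For $C_4$, both $n$ and $k$ are even.

(d) The last family consists of $D_4$ and ${}^3D_4$ in $F_4$, and $A_2^\e$ in $G_2$. After applying a graph automorphism, we may assume that $M$ is generated by long root subgroups.

For $M=D_4(q)$ or ${}^3D_4(q)$, let $Y$ be a subsystem subgroup $\SU_3(q)$ or $\SL_3(q)$ respectively. It lies in no proper parabolic subgroup of $M$. Its centraliser in $T$ is a group of the same type, generated by short root subgroups, and so contains some $g\notin H$. Since $Y$ fixes $\alpha^g$, so does $M$, by Tits' lemma. This contradicts Lemma \ref{gen}(i).

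For $M=\SL_3^\e(q)<G_2(q)$ we have $q\ge3$. The set $\Omega$ is an orbit of $\Omega_7(q)$ on nonsingular points if $q$ is odd, and of $\Sp_6(q)$ on quadratic forms if $q$ is even. In the first case take $\beta\perp\alpha$. In the second take $\beta=Q+B(\,\cdot\,,v)^2$ with $Q(v)\ne0$. Then $M_\beta$ fixes a nonsingular point of the $6$-dimensional orthogonal module for $M$, so $p$ divides $|M:M_\beta|$. This is impossible.

\subsection{The remaining stabilisers}
By \cite[Theorem 8]{LS1}, a non-generic $H$ is one of the following:
\begin{itemize}
\item a soluble group, or the normaliser of a torus or of $A_1(q)^7$ or $A_1(q)^8$;
\item an exotic local subgroup;
\item a subgroup of $E_8(q)$ of type $\PGL_2(q)\times S_5$ or $(A_5\times A_6).2^2$;
\item an almost simple group with one of finitely many socles.
\end{itemize}
Complete lists are in \cite{BHR,Wi} for the groups of small rank, in \cite{Cr} for $F_4$ and $E_6^\e$, and in \cite{BBR} for $E_7(2)$. For the other groups of type $E_7$ or $E_8$ we take the possible socles from \cite{LS2}.

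If $n$ is odd, we apply \eqref{O} with $k\le|H|$. If $n$ is even, choose $u\in H_0$ of order $2$ when $q$ is odd, and of order $4$ when $q$ is even. By \cite[\S4.5]{GLS} and \cite{LS3}, we have $|u^T|\ge c(T)$, where $c(T)$ is as follows:
\[
\begin{array}{c|ccccc}
T&{}^2B_2&{}^2G_2&G_2&{}^3D_4&{}^2F_4\\
c(T)&(q^2+1)(q-1)&q^4/2&q^8/2&q^{16}/2&q^{14}/2\\ \hline
T&F_4,\ q\text{ odd}&F_4,\ q\text{ even}&E_6^\e&E_7&E_8\\
c(T)&q^{16}&q^{22}/2&q^{32}/2&q^{52}&q^{92}
\end{array}
\]
Lemma \ref{fix} gives $|H_0|^2\ge c(T)$. If $q$ is even and $H_0$ has no element of order $4$, we use an involution instead, and replace $c(T)$ by the number of long root elements.

The subgroups that pass these tests are in Table \ref{tE}, with a bound for $k$ from Lemma \ref{basic}(i).

\begin{table}[ht]
\caption{Remaining subgroups of exceptional groups}\label{tE}
\[
\begin{array}{lll}
T&H_0&k\le\\ \hline
{}^2B_2(8)&13{:}4&13\\
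G_2(3)&2^3.\PSL_3(2),\ \ 2^{1+4}{:}3^2.2,\ \ \PSL_2(13)&2,\ 2,\ 13\\
G_2(4)&\PSL_2(13),\ \ J_2&13,\ 5\\
G_2(5),\ G_2(7)&G_2(2)&6\\
G_2(11)&J_1&1\\
{}^3D_4(2)&7^2{:}2A_4,\ \ 3^{1+2}{:}2S_4,\ \ 3^2{:}2A_4&7,\ 9,\ 1\\
F_4(2)&\PSL_4(3).2,\ \ 3.\PSU_3(2)^2.S_3,\ \ 7^2{:}(3\times2A_4)&3,\ 3,\ 7\\
F_4(3)&\PSL_2(25).2&25\\
F_4(q),\ q=3,5,7,11&{}^3D_4(2).3&637\\
E_6(2)&7^3{:}3^{1+2}{:}2A_4&343\\
{}^2E_6(2)&Fi_{22},\ \ \Omega_7(3),\ \ 3^5{:}W(E_6),\ \ 3^{1+6}{:}2^{3+6}{:}3^2{:}2&3,\ 3,\ 9,\ 3\\
{}^2E_6(3)&{}^2F_4(2)&25\\
E_7(2)&3^7.W(E_7)&3^{11}\\
E_8(2)&\text{socle }A_{17}\text{ or }Fi_{22}\text{ (if these occur)}&1
\end{array}
\]
\end{table}

Where the bound is at most $3$, Lemma \ref{basic}(v) gives a contradiction. Where $H$ is almost simple, the bound is less than the index of every proper subgroup of its socle, against Lemma \ref{basic}(iii). In all other cases but the first, $n$ is even and $k|H_0|<c(T)$, against Lemma \ref{fix}. In the first case $n=560$ and $r=44$, while an element of order $4$ has centraliser of order $16$ in $T$. This also contradicts Lemma \ref{fix}. \qed

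\section{Sporadic groups}\label{spor}

\begin{theorem}
$T$ is neither a sporadic group nor the Tits group.
\end{theorem}

\begin{proof}
For sporadic $T$, the base size $b$ of every primitive action is given in \cite{BOW,NNOW}. Lemma \ref{basic}(i),(vi) requires
\[
b\ge3\quad\text{and}\quad |H|\le\gcd(n-1,|H|)^{b-1}.
\]
For example, $Co_1$ of degree $98280$ fails because the greatest common divisor is only $23$. Among the actions that are not $2$-transitive, all fail except possibly those of the following degrees:
\[
\begin{array}{c|ccccccc}
T&M_{11}&M_{12}&M_{22}&M_{23}&M_{24}&HS&McL\\ \hline
n&55&144&176&253,\ 1288&276,\ 1288&100&2025
\end{array}
\]
These have rank at most $5$. Their subdegrees are recorded in \cite{PS}, and in each case two nontrivial ones differ.

For $T={}^2F_4(2)'$ the possible degrees \cite{At,Wi}, and the resulting bounds on $k$, are:
\[
\begin{array}{c|cccccccc}
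n&1600&1755&2304&2925&12480&14976&83200&230400\\ \hline
k\le&39&2&1&4&1&25&3&13
\end{array}
\]
Lemma \ref{basic}(v) excludes $k\le3$. For $n=1600$ we have $r\ge42$, and $H_0$ has an element of order $8$, whose centraliser in $T$ has order at most $32$. In the other three cases $r\ge600$, and $H_0$ has an element of order $3$, whose centraliser has order $108$. Each case contradicts Lemma \ref{fix}.
\end{proof}

By the classification of finite simple groups, this completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{ABD} S. H. Alavi, M. Bayat and A. Daneshkhah, Finite exceptional groups of Lie type and symmetric designs, arXiv:1702.01257.
\bibitem{AB} S. H. Alavi and T. C. Burness, Large subgroups of simple groups, \emph{J. Algebra} 421 (2015).
\bibitem{BBR} J. Ballantyne, C. Bates and P. Rowley, The maximal subgroups of $E_7(2)$, \emph{LMS J. Comput. Math.} 18 (2015).
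\bibitem{B+} J. Bamberg, M. Giudici, M. W. Liebeck, C. E. Praeger and J. Saxl, The classification of almost simple $\frac32$-transitive groups, \emph{Trans. Amer. Math. Soc.} 365 (2013); arXiv:1103.6069.
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge Univ. Press, 2013.
\bibitem{BGS} T. C. Burness, R. M. Guralnick and J. Saxl, Base sizes for $\mathcal S$-actions of finite classical groups, \emph{Israel J. Math.} 199 (2014).
\bibitem{BOW} T. C. Burness, E. A. O'Brien and R. A. Wilson, Base sizes for sporadic simple groups, \emph{Israel J. Math.} 177 (2010).
\bibitem{BW} T. C. Burness and L. Wang, On the regularity of irreducible subgroups of finite classical groups, arXiv:2607.03307.
\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.
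\bibitem{Cr} D. A. Craven, The maximal subgroups of the exceptional groups $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups, \emph{Invent. Math.} 234 (2023); corrected version, arXiv:2103.04869.
\bibitem{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{K} P. B. Kleidman, The maximal subgroups of the finite $8$-dimensional orthogonal groups $\PO_8^+(q)$ and of their automorphism groups, \emph{J. Algebra} 110 (1987).
\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.
\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc.} 44 (1988).
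\bibitem{LPS2} M. W. Liebeck, C. E. Praeger and J. Saxl, The classification of $\frac32$-transitive permutation groups and $\frac12$-transitive linear groups, arXiv:1412.3912.
\bibitem{LS2} M. W. Liebeck and G. M. Seitz, On finite subgroups of exceptional algebraic groups, \emph{J. reine angew. Math.} 515 (1999).
\bibitem{LS1} M. W. Liebeck and G. M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in \emph{Groups, combinatorics and geometry (Durham, 2001)}, World Scientific, 2003.
\bibitem{LS3} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.
\bibitem{NNOW} M. Neunh\"offer, F. Noeske, E. A. O'Brien and R. A. Wilson, Orbit invariants and an application to the Baby Monster, \emph{J. Algebra} 341 (2011).
\bibitem{PS} C. E. Praeger and L. H. Soicher, \emph{Low rank representations and graphs for sporadic groups}, Cambridge Univ. Press, 1997.
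\bibitem{Sa} J. Saxl, On finite linear spaces with almost simple flag-transitive automorphism groups, \emph{J. Combin. Theory Ser. A} 100 (2002).
\bibitem{Se} G. M. Seitz, Flag-transitive subgroups of Chevalley groups, \emph{Ann. of Math.} 97 (1973).
\bibitem{W} H. Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.
\bibitem{Wi} R. A. Wilson, \emph{The finite simple groups}, Springer, 2009.
\end{thebibliography}

\end{document}
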